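# A short proof of the Anosov property of Margulis spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh proved that the spacelike geodesic flow of a Margulis spacetime without parabolics is metric Anosov on its non-wandering set, with explicit stable and unstable leaves. He also proved that this set carries a geometric Anosov structure. We prove both theorems directly from properness of the action and textbook facts about Schottky groups. The theorems of Goldman–Labourie–Margulis and Goldman–Labourie, on which the original proof rests, are not used.

## 1. The theorem

Let $V=\mathbb R^3$, with $\langle x,y\rangle=x_1y_1+x_2y_2-x_3y_3$. We write $\mathbb A$ for $V$ regarded as an affine space, and $\|\cdot\|$ for the Euclidean norm on $V$ or $V\times V$. The group $G=\mathrm{SO}^0(2,1)\ltimes V$ acts affinely on points, and through its linear part on vectors.

Throughout, $\Gamma<G$ is a finitely generated non-abelian free group that acts properly on $\mathbb A$, and its linear part is discrete and has no parabolics. The quotient $M=\Gamma\backslash\mathbb A$ is a *Margulis spacetime*. Put
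$$S=\{v:\langle v,v\rangle=1\},\qquad U\mathbb A=\mathbb A\times S,\qquad \Phi_t(x,v)=(x+tv,v).$$
Let $\Omega$ be the non-wandering set of $\Phi$ on $UM=\Gamma\backslash U\mathbb A$, and let $\widetilde\Omega\subset U\mathbb A$ be its preimage.

For $v\in S$, the plane $v^\perp$ contains two null **lines** $v^+$ and $v^-$. If $v=g(1,0,0)$ with $g\in \mathrm{SO}^0(2,1)$, they are $v^\pm=\mathbb R\,g(0,\pm1,1)$. For $z=(x,v)$, put $E_z^\pm=v^\pm\times v^\pm\subset V\times V$. Ghosh's leaves through $z\in\widetilde\Omega$ are
$$\mathcal L^\pm(z)=\widetilde\Omega\cap(z+E^\pm_z),\qquad \mathcal L^{\pm,0}(z)=\bigcup_{t\in\mathbb R}\mathcal L^\pm(\Phi_tz).$$
The leaves in $\Omega$ are by definition their projections.

We use the terminology of [BCLS, Gh]. A *lamination* is a partition into leaves, generated by the plaques $O_1\times\{*\}$ of compatible product charts $O_1\times O_2$. Two laminations form a *local product structure* if their plaques are the horizontal and vertical slices of common charts. A lamination is *transverse to the flow* if one can take $O_2=O_2'\times(\text{interval})$, with the flow translating the last coordinate.

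Finally, let $\mathsf N=U\mathbb A/\Phi$ be the manifold of oriented spacelike lines, and let $F:U\mathbb A\to\mathsf N$ be the projection. It is $G$-equivariant and $\Phi$-invariant.

**Theorem.** *After exchanging the labels $+$ and $-$ if necessary, the following hold.*

**(a)** *$\Omega$ is compact, and periodic orbits are dense in it.*

**(b)** *$\mathcal L^\pm$ are laminations of $\widetilde\Omega$, invariant under $\Gamma$ and $\Phi$ and transverse to the flow. The pairs $(\mathcal L^+,\mathcal L^{-,0})$ and $(\mathcal L^-,\mathcal L^{+,0})$ are local product structures.*

**(c)** *Let $d$ be any $\Gamma$-invariant distance on $\widetilde\Omega$ that induces its topology and is locally bi-Lipschitz to the Euclidean distance. There are $C,\lambda,\delta>0$ such that*
$$d(\Phi_{\pm t}z,\Phi_{\pm t}z')\le Ce^{-\lambda t}d(z,z')$$
*whenever $t\ge0$, $z'\in\mathcal L^\pm(z)$ and $d(z,z')\le\delta$. The same inequality holds for the images of $z,z'$ in $\Omega$, with the quotient distance.*

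**(d)** *$\mathsf N$ has two $G$-invariant foliations whose tangent bundles satisfy $T\mathsf N=\mathsf E^+\oplus\mathsf E^-$. Over $\Omega$, for any continuous norm, parallel transport along $\Phi_t$ contracts $F^*\mathsf E^\pm$ uniformly exponentially as $t\to\pm\infty$.*

Parts (a)–(c) show that the flow on $\Omega$ is *metric Anosov*, with stable lamination $\mathcal L^+$ and unstable lamination $\mathcal L^-$. Part (d) says that $F$ is a *geometric $(\mathsf N,G)$-Anosov structure*. These are the two main theorems of [Gh]. Section 8 checks that our metric and sign conventions include the ones used there.

### Previous proofs

The theorem is due to Ghosh [Gh], building on two earlier papers. The known proof has three layers.

1. Goldman, Labourie and Margulis [GLM] construct *neutralized sections* of a flat affine bundle. They show that properness forces a diffused Margulis invariant to be nonzero on every invariant probability measure.
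2. Goldman and Labourie [GL] deduce that a certain function is cohomologous to a positive one. This gives an orbit equivalence with the recurrent geodesic flow of the associated hyperbolic surface, which is the source of (a). They remark that hyperbolicity follows.
3. Assuming both, Ghosh constructs a metric, identifies the leaves through the orbit equivalence, checks the lamination axioms, and proves contraction with adapted norms and "leaf lifts", following [BCLS]. This layer takes about twenty pages of the journal version.

Ghosh and Treib [GT] extend (d) to $\mathrm{SO}^0(n+1,n)\ltimes\mathbb R^{2n+1}$, developing the method of [GLM]. General results that transfer the metric Anosov property between flows, such as [DM, Proposition 6.7], would still need layers 1 and 2 as input, and they do not identify the leaves. I know of no other proof of the full statement.

### What is new

The contribution is the proof in Sections 2–7, which replaces all three layers. There are three simplifications.

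- We first attach a null plane to each limit point, by summing a geometric series. The non-wandering lines turn out to be the pairwise intersections of these planes. The leaves are then level sets in a global chart.
- Properness is applied once, to one pair of compact sets. This replaces invariant measures, the diffused Margulis invariant and the cohomological argument. We need no orbit equivalence, monotone time change or Hölder regularity.
- The flow and the group act by affine maps, and the leaves lie in affine planes. So one linear estimate gives both (c) and (d), with no special metric or norms.

Several ingredients have precedents. Equivariant families of null planes appear in [Me, Ba, GT]. The map $h$ of Section 4 is a continuous version of a neutralized section, and the use of connectedness to fix a sign also comes from [GLM]. The coordinate $\tau$ of Section 6 and the factor $(1+t)e^{-s}$ of Section 7 appear in [Gh]. No result of these papers is assumed.

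## 2. Hyperbolic geometry

Let $\mathbb H=\{p:\langle p,p\rangle=-1,\ p_3>0\}$ be the hyperbolic plane. Its boundary $\partial\mathbb H$ is the circle of null lines. A vector $v\in S$ corresponds to the geodesic $\mathbb H\cap v^\perp$, oriented from $v^-$ to $v^+$. The map $v\mapsto(v^-,v^+)$ is a homeomorphism from $S$ onto the set of pairs of distinct points of $\partial\mathbb H$. We have
$$(v^\pm)^\perp=\mathbb Rv\oplus v^\pm,\qquad \{w\in S:w^\pm=v^\pm\}=v+v^\pm.\tag{1}$$
For the second identity, note that the unit vectors $w$ in $(v^\pm)^\perp$ form the two lines $v+v^\pm$ and $-v+v^\pm$. By continuity, $w^\pm=v^\pm$ on the first and $w^\mp=v^\pm$ on the second.

We identify the unit tangent bundle $U\mathbb H$ with $\{(p,v)\in\mathbb H\times S:p\perp v\}$. The geodesic flow is $\phi_s(p,v)=(p(s),v)$, where $p(s)$ moves towards $v^+$ at unit speed.

For a null vector $n$, put $|n|_p=|\langle p,n\rangle|$. This is uniformly comparable to $\|n\|$ when $p$ stays in a compact set. Moreover,
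$$|\gamma n|_{\gamma p}=|n|_p,\qquad\text{and}\qquad |n|_{p(s)}=e^{\mp s}|n|_p\quad\text{for }n\in v^\pm.\tag{2}$$
To check the latter, take $p(s)=(0,\sinh s,\cosh s)$ and $n=(0,\pm1,1)$.

A non-abelian free group has no nontrivial abelian normal subgroup, so $\Gamma$ contains no nontrivial translation. It therefore acts faithfully on $\mathbb H$ as a Schottky group. Let $\Lambda$ be its limit set. By a *hull* we mean the closed $R$-neighbourhood of the convex hull of $\Lambda$, for some $R>0$. We use the following classical facts about Schottky groups (see [Da]).

**(S1)** $\Lambda\ne\partial\mathbb H$. Every hull is convex and is compact modulo $\Gamma$. A ray starting in a hull stays in it if and only if its endpoint lies in $\Lambda$.

**(S2)** Let $Y=\{(p,v)\in U\mathbb H:v^+,v^-\in\Lambda\}$. The geodesic flow on the compact space $\Gamma\backslash Y$ has a dense orbit, and its periodic orbits are dense. In particular, $\Gamma\backslash Y$ is connected.

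## 3. A null plane for each limit point

Fix a continuous $\Gamma$-equivariant map $\sigma:\mathbb H\to\mathbb A$. For example, take the barycentre $\sigma(p)=\sum_\gamma\chi(\gamma^{-1}p)\,\gamma(0)$, where the translates of $\chi$ form a locally finite partition of unity on $\mathbb H$.

For each hull $X$ there is a constant $C$ such that, for $p,q\in X$ and null $n\neq0$,
$$|\langle\sigma(q)-\sigma(p),n\rangle|\le C|n|_p\tag{3}$$
*provided that $\operatorname{dist}(p,q)\le1$, or that $q$ lies on the ray from $p$ to $\mathbb Rn$.*

In the first case, $|\langle\sigma(q)-\sigma(p),n\rangle|/|n|_p$ is a continuous $\Gamma$-invariant function of $(p,q,\mathbb Rn)$. Its domain is compact modulo $\Gamma$, so it is bounded. In the second case, cut $[p,q]$ at integer distances from $p$. By the first case and (2), the piece starting at distance $j$ contributes at most $Ce^{-j}|n|_p$. Sum over $j$ and enlarge $C$.

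**Lemma 1.** *There is a continuous $\Gamma$-equivariant family of affine planes $P(\xi)$, $\xi\in\Lambda$, with $P(\xi)$ parallel to $\xi^\perp$, such that for every ray $p(s)$ ending at $\xi$ and every nonzero $n\in\xi$,*
$$x\in P(\xi)\iff\lim_{s\to\infty}\langle x-\sigma(p(s)),n\rangle=0.\tag{4}$$

*Proof.* The ray lies in a hull. By (2) and (3),
$$|\langle\sigma(p(s'))-\sigma(p(s)),n\rangle|\le Ce^{-s}|n|_{p(0)}\qquad(s'\ge s\ge0).$$
So $b(n)=\lim_{s\to\infty}\langle\sigma(p(s)),n\rangle$ exists. Two rays ending at $\xi$ are eventually within distance $1$ of each other, after a shift of parameter. By (3) they give the same limit. For rays from a fixed origin the convergence is locally uniform in $n$, so $b$ is continuous.

Put $P(\xi)=\{x:\langle x,n\rangle=b(n)\}$. Then (4) holds, and (4) implies equivariance. ∎

Define
$$K=\{(x,v)\in U\mathbb A:\ v^+,v^-\in\Lambda,\ \ x\in P(v^+)\cap P(v^-)\}.$$
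The intersection $P(v^+)\cap P(v^-)$ is a line with direction $v$. Hence $K$ is invariant under $\Phi$, as well as under $\Gamma$. We will show that $K=\widetilde\Omega$.

## 4. Using properness

Define $h:Y\to K$ by $h(p,v)=(x,v)$, where $x$ is the point of $P(v^+)\cap P(v^-)$ with $\langle x-\sigma(p),v\rangle=0$. This map is continuous and equivariant. For $y=(p,v)$ it satisfies
$$h(\phi_sy)=\Phi_{c(y,s)}h(y),\qquad\text{where}\quad c(y,s)=\langle\sigma(p(s))-\sigma(p),v\rangle.\tag{5}$$
The function $c$ is continuous and $\Gamma$-invariant, and it is additive: $c(y,s+s')=c(y,s)+c(\phi_sy,s')$. By compactness, $|c|\le B$ on $Y\times[-1,1]$ for some $B>0$. Hence
$$|c(y,s)|\le B(|s|+1).\tag{6}$$
Fix a compact set $D\subset Y$ with $\Gamma D=Y$, and put $Q=h(D)$.

**Lemma 2.** *After exchanging the labels $\pm$ if necessary, $c(y,s)\to\pm\infty$ as $s\to\pm\infty$, for every $y\in Y$. Consequently $h$ is onto, and $K=\Gamma Q$.*

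*Proof.* Suppose that $y\in D$ and $|c(y,s)|\le1$. Choose $\gamma$ with $\phi_sy\in\gamma D$. By (5), $\gamma Q$ meets the compact set $\Phi_{[-1,1]}Q$. Since $\Gamma$ acts properly on $\mathbb A$, this confines $\gamma$ to a finite set independent of $y$ and $s$. So $y$ and $\phi_sy$ lie in a fixed compact subset of $U\mathbb H$, which bounds $|s|$.

Hence there is $s_0>0$ with $|c(y,s_0)|>1$ for all $y\in D$, and so for all $y\in Y$. As $\Gamma\backslash Y$ is connected, $c(\cdot,s_0)$ has constant sign. Exchanging the labels reverses $\phi$, and so replaces $c(y,s_0)$ by $c(y,-s_0)=-c(\phi_{-s_0}y,s_0)$. We may therefore assume that $c(\cdot,s_0)>1$.

Additivity now gives $c(y,js_0)\ge j$ and $c(y,-js_0)\le-j$ for all $j\in\mathbb N$. By (6), $c(y,\cdot)$ varies by a bounded amount between consecutive multiples of $s_0$, so the limits follow. By (5) and the intermediate value theorem, $h$ maps the $\phi$-orbit with second coordinate $v$ onto the unique $\Phi$-orbit in $K$ with direction $v$. ∎

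We keep this choice of labels from now on.

## 5. The non-wandering set: proof of (a)

**Lemma 3.** *$\widetilde\Omega=K$, and periodic orbits are dense in $\Omega$.*

*Proof.* If $y\in Y$ is periodic modulo $\Gamma$, then so is $h(y)$, by (5) and Lemma 2. Since $h$ is continuous and onto, (S2) shows that such points are dense in $K$. As $\widetilde\Omega$ is closed, $K\subset\widetilde\Omega$.

Conversely, let $z=(x,v)\in\widetilde\Omega$. There are $z_k=(x_k,v_k)\to z$, $z_k'=(x_k',v_k')\to z$, $t_k\to\infty$ and $\gamma_k\in\Gamma$ with $\Phi_{t_k}z_k=\gamma_kz_k'$. Choose $y_k=(p_k,v_k)$ and $y_k'=(p_k',v_k')$ in $U\mathbb H$, both converging to a point $(p,v)$. Since $\gamma_kv_k'=v_k$, there are real numbers $s_k$ such that
$$\Phi_{t_k}z_k=\gamma_kz_k',\qquad \phi_{s_k}y_k=\gamma_ky_k'.\tag{7}$$
The first equation forces $\gamma_k$ to leave every finite set, and the second then forces $|s_k|\to\infty$. Pass to a subsequence on which $s_k$ has constant sign.

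Exchanging primed and unprimed points in (7) replaces $(\gamma_k,t_k,s_k)$ by $(\gamma_k^{-1},-t_k,-s_k)$. So $z\in K$ will follow from this claim, in which the sign of $t_k$ plays no role:

> If (7) holds and $s_k\to\pm\infty$, then $v^\pm\in\Lambda$ and $x\in P(v^\pm)$.

The two cases are symmetric, so suppose that $s_k\to+\infty$. Put $q_k=p_k(s_k)=\gamma_kp_k'$, and let $X$ be a hull containing all $p_k$ and $p_k'$. The segments $[p_k,q_k]$ lie in $X$ and converge to the ray from $p$ to $v^+$. Hence $v^+\in\Lambda$.

Choose $n_k\in v_k^+$ converging to a nonzero $n\in v^+$. By (2), $|\gamma_k^{-1}n_k|_{p_k'}=e^{-s_k}|n_k|_{p_k}$, so $\gamma_k^{-1}n_k\to0$. Since $n_k\perp v_k$,
$$\langle x_k-\sigma(q_k),n_k\rangle=\langle x_k+t_kv_k-\sigma(q_k),n_k\rangle=\langle x_k'-\sigma(p_k'),\gamma_k^{-1}n_k\rangle\longrightarrow0.$$
For fixed $s\ge0$ and large $k$, (2) and (3) give
$$|\langle\sigma(q_k)-\sigma(p_k(s)),n_k\rangle|\le Ce^{-s}|n_k|_{p_k}.$$
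Adding these and letting $k\to\infty$ yields $|\langle x-\sigma(p(s)),n\rangle|\le Ce^{-s}|n|_p$. By (4), $x\in P(v^+)$. ∎

Since $K=\Gamma Q$ with $Q$ compact, (a) follows.

## 6. A global chart: proof of (b)

Fix $\eta\in\partial\mathbb H\setminus\Lambda$. For $\xi\in\Lambda$, let $u(\xi)\in S$ correspond to the geodesic from $\eta$ to $\xi$. By (1), $u(v^+)\in v+v^+$. So on the plane $(v^+)^\perp=\mathbb Rv\oplus v^+$, the linear form $\langle\cdot,u(v^+)\rangle$ has kernel $v^+$ and takes the value $1$ at $v$. Consider the map
$$K\longrightarrow\{(\xi^-,\xi^+)\in\Lambda^2:\xi^-\ne\xi^+\}\times\mathbb R,\qquad (x,v)\longmapsto(\xi^-,\xi^+,\tau)=\big(v^-,v^+,\langle x,u(v^+)\rangle\big).$$
It is a homeomorphism. Indeed, $(\xi^-,\xi^+)$ determines $v$ continuously. The point $x$ is then the solution of three independent linear equations with continuous coefficients, namely $x\in P(\xi^-)$, $x\in P(\xi^+)$ and $\langle x,u(\xi^+)\rangle=\tau$. In this chart, $\Phi_t$ is the translation $\tau\mapsto\tau+t$.

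Let $(x,v),(x',w)\in K$. By (1), they have the same coordinate $\xi^\pm$ if and only if $w\in v+v^\pm$. In that case both $x$ and $x'$ lie in $P(v^\pm)$, so $x'-x\in\mathbb Rv\oplus v^\pm$ automatically. When they have the same $\xi^+$, they have the same $\tau$ if and only if $x'-x\in v^+$. Therefore:

- the leaves of $\mathcal L^{\pm,0}$ are the level sets of $\xi^\pm$;
- the leaves of $\mathcal L^+$ are the level sets of $(\xi^+,\tau)$.

Take as charts the boxes $O^-\times(O^+\times\mathbb R)$, where $O^-,O^+\subset\Lambda$ are disjoint open sets. Leaves of $\mathcal L^+$ meet a box in single horizontal slices, and leaves of $\mathcal L^{-,0}$ meet it in single vertical slices. Any two points of one leaf lie in a common box. So these are laminations, they form a local product structure, and $\mathcal L^+$ is transverse to the flow. The same argument with the signs exchanged treats $(\mathcal L^-,\mathcal L^{+,0})$.

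Finally, each $\gamma\in\Gamma$ and each $\Phi_t$ is an affine map of $\mathbb A\times V$ whose linear part sends $E_z^\pm$ onto $E^\pm$ at the image of $z$. This gives invariance. ∎

## 7. Contraction: proofs of (c) and (d)

**Lemma 4.** *There are $C\ge1$ and $\lambda>0$ with the following property. For each $z\in Q$, each $t\ge0$ and each sign, there is $\gamma\in\Gamma$ such that the affine map $A=\gamma\Phi_{\pm t}$ satisfies $Az\in Q$ and*
$$\|A(z+\zeta)-Az\|\le Ce^{-\lambda t}\|\zeta\|\qquad\text{for all }\zeta\in E_z^\pm.$$

*Proof.* Write $z=h(y)$ with $y=(p,v)\in D$. By Lemma 2, there is $s\ge0$ with $c(y,\pm s)=\pm t$. By (6), $s\ge t/B-1$. Choose $\gamma$ with $\gamma\phi_{\pm s}y\in D$. Then $Az=h(\gamma\phi_{\pm s}y)\in Q$.

For $n\in v^\pm$, (2) gives $|\gamma n|_{\gamma p(\pm s)}=e^{-s}|n|_p$. Both base points lie in the compact projection of $D$ to $\mathbb H$. So $\|\gamma n\|\le C'e^{-s}\|n\|$, where $C'$ depends only on $D$. For $\zeta=(n,m)\in E_z^\pm$ we have
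$$A(z+\zeta)-Az=(\gamma n\pm t\gamma m,\ \gamma m),$$
which has norm at most $C'(1+t)e^{-s}\|\zeta\|$. Any positive $\lambda<1/B$ therefore works. ∎

**Proof of (c).** Since $Q$ is compact, there are $r>0$ and $\kappa\ge1$ with the following property. For $z\in Q$ and $z'\in\widetilde\Omega$, the numbers $d(z,z')$ and $\|z-z'\|$ are within a factor $\kappa$ of each other whenever either is at most $r$. Put $\delta=r/(C\kappa)$, with $C$ as in Lemma 4.

Let $z'\in\mathcal L^\pm(z)$ with $d(z,z')\le\delta$. By invariance, we may assume that $z\in Q$. Lemma 4 gives $Az\in Q$ and
$$\|Az'-Az\|\le C\kappa e^{-\lambda t}d(z,z')\le r.$$
Hence
$$d(\Phi_{\pm t}z,\Phi_{\pm t}z')=d(Az,Az')\le C\kappa^2e^{-\lambda t}d(z,z').$$

The group $\Gamma$ acts freely, properly and cocompactly by isometries on $\widetilde\Omega$. So the projection to $\Omega$ is $1$-Lipschitz and preserves all sufficiently small distances. After decreasing $\delta$, the inequality descends to $\Omega$. ∎

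**Proof of (d).** Send an oriented spacelike line $\ell$ with direction $v$ to the null plane $\ell+v^\pm$. This defines two equivariant maps between homogeneous $G$-spaces, so their fibres form two $G$-invariant foliations of $\mathsf N$. By (1), the leaves through $F(z)$ are $F(z+E_z^\pm)$. Now
$$T_zU\mathbb A=V\times v^\perp=\mathbb R(v,0)\oplus E_z^+\oplus E_z^-,$$
and the first summand is the kernel of the tangent map $TF$. Hence $T\mathsf N=\mathsf E^+\oplus\mathsf E^-$, and $TF$ identifies $E^\pm$ with $F^*\mathsf E^\pm$. Since $F\circ\Phi_t=F$, it identifies $T\Phi_t$ with parallel transport.

A continuous norm on these bundles over $\Omega$ lifts to a $\Gamma$-invariant norm $\|\cdot\|'$ over $\widetilde\Omega=\Gamma Q$. Over $Q$, it is within some factor $\kappa$ of the Euclidean norm. For $z\in Q$ and $\zeta\in E_z^\pm$, Lemma 4 gives
$$\|T\Phi_{\pm t}(\zeta)\|'=\|TA(\zeta)\|'\le C\kappa^2e^{-\lambda t}\|\zeta\|'.$$
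By invariance, this holds for every $z\in\widetilde\Omega$. ∎

This completes the proof of the theorem.

## 8. Comparison with Ghosh's conventions

**The distance.** Any Riemannian metric on $UM$ lifts to a distance $d_0$ on $U\mathbb A$ whose restriction to $\widetilde\Omega$ satisfies the hypothesis of (c). Ghosh instead fixes a suitable relatively compact open set $O\subset\widetilde\Omega$ with $\Gamma O=\widetilde\Omega$, and uses the $\Gamma$-invariant distance
$$\tilde d(z,z')=\inf\sum_{i=1}^m\|\gamma_i^{-1}z_{i-1}-\gamma_i^{-1}z_i\|.$$
The infimum is over chains $z=z_0,\dots,z_m=z'$ with $z_{i-1},z_i\in\gamma_iO$. On $O$, the Euclidean distance and $d_0$ are within some factor $\kappa$ of each other. The triangle inequality gives $\tilde d\ge d_0/\kappa$ everywhere, and one-step chains give $\tilde d\le\kappa d_0$ on each $\gamma O$. So (c) applies to $\tilde d$.

**The sign.** Suppose that $\phi_sy=\gamma y$, with $y=(p,v)$ and $s>0$. Then $c(y,s)=\langle\gamma\sigma(p)-\sigma(p),v\rangle$ is the Margulis invariant of $\gamma$, and $c(y,js)=j\,c(y,s)$ for $j\in\mathbb N$. The labelling of Lemma 2 is thus the one that makes all Margulis invariants positive. This normalization is explicit in [GL]. It is implicit in [Gh], where the speed of the neutralized section is taken to be positive. Some such choice is necessary, because conjugating $\Gamma$ by $-\mathrm{Id}$ changes the sign of $c$.
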